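\documentclass[11pt, a4paper]{amsart}

\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\ot}{\otimes}
\newcommand{\op}{\operatorname}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\Z}{\mathsf{Z}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\V}{\mathsf{V}}
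\newcommand{\rH}{\mathrm{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}

\numberwithin{equation}{section}

\title{Super-torsors under arbitrary affine super-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\G$ be an affine super-group over a field of characteristic $\ne 2$, and let $B$ be a
super-commutative super-algebra. With no finiteness or smoothness assumption on either, we prove that
the isomorphism classes of super $\G$-torsors over $B$ correspond bijectively to those of ordinary
$\G_{\ev}$-torsors over $B_0$. The bijection of Masuoka, Oe and Takahashi, which has $B/(B_1)$ in
place of $B_0$, is shown to hold for all $B$ precisely when $\G$ is smooth, whether algebraic or not.
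Thus it always holds in characteristic zero. Among the Noetherian super-schemes whose associated scheme
has the resolution property, we determine exactly those over which it persists.
\end{abstract}

\maketitle

\section{Introduction---the setting and three main theorems}\label{SINT}

The base is a field $k$ with $\op{char}k\ne 2$, and all super-algebras are super-commutative.
In this section we recall the classification of super-torsors due to Masuoka, Oe and
Takahashi \cite{MOT}, and state our results.

\subsection{Super-torsors and ordinary torsors}

Let $\G$ be an affine super-group, that is, the spectrum of a Hopf super-algebra $\cO(\G)$. It is
\emph{algebraic} if $\cO(\G)$ is finitely generated. As in \cite{MOT}, \emph{smooth} refers to the
lifting property for nilpotent super-ideals, and implies no finiteness. It is known that $\G$ is smooth
if and only if the associated affine group $\G_{\ev}$ is geometrically reduced, and that this is
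automatic if $\op{char}k=0$; see \cite[Remark 3.13 (1)]{MOT} and \cite[Theorem 1.2]{EMS}.

A \emph{super $\G$-torsor} over a super-scheme $\Y$ is an affine, faithfully flat morphism $\X\to\Y$
with a right $\G$-action over $\Y$, such that $\X\times\G\to\X\times_{\Y}\X$, $(x,g)\mapsto(x,xg)$ is an
isomorphism; cf. \cite[Proposition 1.7]{MOT}. We often omit ``super''. Every morphism of $\G$-torsors over
$\Y$ is invertible, and we write $\rH^1(\Y,\G)$ for the set of their isomorphism classes.

Two schemes share their underlying space with $\Y$. One is $\Y_{\ev}$, whose structure sheaf is
$\cO_{\Y}$ modulo the super-ideal generated by the odd component. The other is $\Y_0$, whose structure
sheaf is the even component of $\cO_{\Y}$. There are natural morphisms $\Y_{\ev}\to\Y\to\Y_0$, and two maps
\begin{equation}\label{EMaps}
\rH^1(\Y_0,\G_{\ev})\overset{\ind}{\longrightarrow}\rH^1(\Y,\G)
\overset{\res}{\longrightarrow}\rH^1(\Y_{\ev},\G_{\ev})
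\end{equation}
given by
\[
\ind(\E)=(\Y\times_{\Y_0}\E)\times^{\G_{\ev}}\G,\qquad \res(\X)=\X_{\ev}.
\]
That $\X_{\ev}$ is always a torsor will be seen in Corollary \ref{CEv}.

The classification \cite[Theorem 1.4]{MOT} states that $\res$ is bijective if $\G$ is smooth and
algebraic, and $\Y$ is Noetherian, smooth and affine. Our aim is to settle the role of each of these five
assumptions.

\subsection{The first main theorem}

If one uses $\Y_0$ in place of $\Y_{\ev}$, then the first four assumptions can all be dropped.

\begin{theorem}\label{TI}
For every affine super-group $\G$ and every affine super-scheme $\Y$, the map
\[
\ind:\rH^1(\Y_0,\G_{\ev})\to\rH^1(\Y,\G)
\]
is bijective.
\end{theorem}

In words, every affine super-torsor arises from an ordinary torsor, which is unique up to isomorphism.
For example, if $\op{char}k=p>0$ and $\G_{\ev}=\alpha_p$, then $\rH^1(\Spec B,\G)\simeq B_0/B_0^{\,p}$,
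where $B_0^{\,p}$ is the additive group of $p$-th powers.

\subsection{The second main theorem}

For the map $\res$, just one of those four assumptions is needed.

\begin{theorem}\label{TII}
Let $\G$ be an affine super-group.
\begin{itemize}
\item[(1)] The map $\res$ is surjective for every affine super-scheme $\Y$.
\item[(2)] The following are equivalent:
\begin{itemize}
\item[(a)] $\G$ is smooth;
\item[(b)] For any two $\G$-torsors $\X$, $\X'$ over any affine super-scheme, every isomorphism
$\X_{\ev}\to\X'_{\ev}$ of torsors extends to an isomorphism $\X\to\X'$;
\item[(c)] $\res$ is bijective for every affine super-scheme $\Y$;
\item[(d)] $\res$ is injective for $\Y=\Spec\wedge(k^2)$.
\end{itemize}
\end{itemize}
In particular, if $\op{char}k=0$, then $\res$ is bijective for all affine $\G$ and $\Y$.
\end{theorem}

\subsection{The third main theorem}

There remains the affinity of $\Y$, whose removal is regarded as hopeless in \cite[Remark 1.6 (2)]{MOT}.
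We make this precise. For a Noetherian super-scheme $\Y$, the \emph{odd locus} $\Sigma(\Y)$ is the support
of the odd component of $\cO_{\Y}$, viewed as a reduced, possibly empty, closed subscheme of $\Y_{\ev}$.
A Noetherian scheme has the \emph{resolution property} if every coherent sheaf is a quotient of a vector
bundle. Quasi-projective schemes and regular separated schemes have this property. Let
$\G_n=\GL_n\ltimes\mathbb{A}^{0|n}$ denote the smooth affine algebraic super-group
$T\mapsto\GL_n(T_0)\ltimes (T_1)^{\oplus n}$.

\begin{theorem}\label{TIII}
Let $\Y$ be a Noetherian super-scheme.
\begin{itemize}
\item[(1)] Assume that $\Sigma(\Y)$ is affine. Then for every affine super-group $\G$, the map $\ind$ is
bijective and $\res$ is surjective. If $\G$ is smooth, then $\res$ is bijective.
\item[(2)] Assume that $\Y_{\ev}$ has the resolution property, and that $\res$ is bijective for all
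$\G_n$, $n\ge 1$. Then $\Sigma(\Y)$ is affine.
\end{itemize}
\end{theorem}

The resolution property cannot be omitted from Part 2; see Remark \ref{RDouble}. If $\Y$ is smooth, then
$\Y_{\ev}$ is regular and $\Sigma(\Y)$ is open, by \cite[Proposition 2.2]{MOT}. Hence we have the following.

\begin{corollary}
Let $\Y$ be a connected, separated, Noetherian and smooth super-scheme. Then $\res$ is bijective for all
smooth affine super-groups if and only if $\Y$ is affine or purely even.
\end{corollary}

\subsection{Earlier work and organization of the paper}

Beyond its Theorem 1.4, the paper \cite{MOT} has two results in our direction, both for algebraic $\G$ and
$\Y=\Spec B$. Its Theorem 3.12 describes the torsors when $\G$ is smooth, the super-ideal $(B_1)$ is
nilpotent and $B_0\to B/(B_1)$ splits. Its Proposition 3.11 reduces the structure group to $\G_{\ev}$ when
$\mathfrak{g}=\Lie(\G)$ satisfies $[[\mathfrak{g}_1,\mathfrak{g}_1],\mathfrak{g}_1]=0$. Both are
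extended in Remark \ref{RMOT}. Related questions for supermanifolds and for formal super-schemes are
studied in \cite{M2} and \cite{EM}.

For ordinary groups of finite type, the lifting of torsors along nil ideals, and even along Henselian
pairs, is well understood; see \cite[Section 2.1]{BC}. For groups not of finite type, the closest work is
that of Egami, Masuoka and Suzuki. Using a result of Takeuchi in positive characteristic, they lift points
of a smooth affine super-group along nil ideals, which must be bounded if $\op{char}k>0$
\cite[Theorem 1.4]{EMS}. Our Proposition \ref{PIso} is a version of this for torsors. In Remark \ref{REMS}
we also answer the question of \cite[Remark 1.5]{EMS}.

The main difficulty is that $(B_1)$ is only a nil ideal, while $\G$ is not of finite type. One can then
neither argue order by order, nor pass to a Noetherian subring. We use instead transfinite induction along
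Hopf super-subalgebras, a method found in \cite{M} and \cite{EMS}. It is combined with infinite products of
odd automorphisms of a torsor, and in positive characteristic, with a canonical lifting provided by the
Frobenius map.

Section \ref{SPRE} collects preliminaries. Section \ref{SHG} passes to Hopf-Galois extensions and states
Theorem \ref{THG}, a refinement of Theorem \ref{TI}. Theorems \ref{THG}, \ref{TII} and \ref{TIII} are
proved in Sections \ref{SPI}, \ref{SPII} and \ref{SPIII}, respectively. At the end, Proposition \ref{PAll}
determines those $\G$ for which $\res$ is bijective over every base.

\section{Preliminaries}\label{SPRE}

\subsection{Projective super-modules}\label{SSProj}

For a super-algebra $T$ we write $I_T=(T_1)$ and $\overline{T}=T/I_T=T_0/T_1^2$. The super-ideal $I_T$ is
nil. The ideal $T_1^2$ of $T_0$ is spanned by elements of square zero, so that
\begin{equation}\label{EFrob}
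x^p=0\quad\text{for all } x\in T_1^2,\quad\text{if }\op{char}k=p>0.
\end{equation}
The \emph{residue fields} $K$ of $T$ are those of $\overline{T}$. The \emph{rank} of a finitely generated
projective $T$-super-module $P$ is the function $K\mapsto\dim_K(K\ot_TP)$, where both parities are counted.
Faithfully flat descent holds in the super context with the usual proofs, and is used freely. So is the fact
that finitely generated projective modules over commutative rings lift along nil ideals, as idempotent
matrices do.

\begin{lemma}\label{LNak}
Let $P$ and $Q$ be finitely generated projective $T$-super-modules.
\begin{itemize}
\item[(1)] A morphism $f:P\to Q$ is bijective if $K\ot_Tf$ is bijective for every residue field $K$. This
is the case if $P$ and $Q$ have the same rank and $f$ is surjective modulo a nil super-ideal.
\item[(2)] If every $K\ot_TP$ is purely even, then $P_0$ is finitely generated projective over $T_0$, and
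$T\ot_{T_0}P_0\to P$ is bijective.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Apply Nakayama's lemma first to the cokernel of $f$, and then to the kernel, which is a direct summand
of $P$.

(2) By Nakayama's lemma, the projective $\overline{T}$-module $P/I_TP$ is purely even. Lift it to a finitely
generated projective $T_0$-module $N$, and lift $N\to P/I_TP$ to $N\to P_0$. The resulting map
$T\ot_{T_0}N\to P$ is bijective by Part 1.
\end{proof}

\subsection{Hopf super-algebras}\label{SSHopf}

Let $H$ be a Hopf super-algebra, with co-unit $\varepsilon$ and augmentation super-ideal $H^+$, and let
$\G=\Spec H$. Then $\G_{\ev}=\Spec\overline{H}$. Set
\[
W_H=(H^+/(H^+)^2)_1,\qquad R_H=H^{\mathrm{co}\,\overline{H}};
\]
the latter consists of the invariants under right translation by $\G_{\ev}$. We rely on two theorems of
Masuoka, neither of which assumes finite generation.

\begin{itemize}
\item[(H1)] There is a co-unit-preserving isomorphism $H\simeq\wedge(W_H)\ot\overline{H}$ of right
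$\overline{H}$-comodule super-algebras \cite[Theorem 4.5]{M}.
\item[(H2)] $H$ is faithfully flat over every Hopf super-subalgebra \cite[Corollary 5.5]{M}; see also
\cite[Section 5]{Zub}.
\end{itemize}

By (H1) we have $R_H\simeq\wedge(W_H)$, and the natural map $R_H\cap H^+\to W_H$ is surjective. Moreover,
\[
\G\to\G/\G_{\ev}:=\Spec R_H
\]
is a $\G_{\ev}$-torsor, and is equivariant for left translation by $\G$.

Recall that $H$ is the directed union of its finitely generated Hopf super-subalgebras. Hence for any Hopf
super-subalgebra $J$ there is a \emph{chain from $J$ to $H$}. By this we mean an increasing family of Hopf
super-subalgebras $H(\lambda)$, indexed by the ordinals $\lambda\le\kappa$ for some $\kappa$, such that
\begin{itemize}
\item $H(0)=J$ and $H(\kappa)=H$;
\item $H(\lambda+1)$ is generated by $H(\lambda)$ and a finitely generated Hopf super-subalgebra;
\item $H(\lambda)=\bigcup_{\mu<\lambda}H(\mu)$ for every limit ordinal $\lambda$.
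\end{itemize}

\section{Passing to Hopf-Galois extensions}\label{SHG}

In this section $\G=\Spec H$ and $\Y=\Spec B$. A $\G$-torsor $\X=\Spec A$ over $\Y$ is the same as an
\emph{$H$-Galois extension} $A/B$. This is a faithfully flat $B$-super-algebra with a $B$-linear
$H$-co-action, such that the canonical map $\beta:A\ot_BA\to A\ot H$ is bijective.

\subsection{Twisting and reductions}\label{SSTw}

For a $\G$-super-module $V$, let $V^{\X}=(A\ot V)^{\G}$ be its \emph{twist} by $\X$. By descent
(see \cite[Theorem 3.3]{MOT}), we have
\begin{equation}\label{ETw}
A\ot_BV^{\X}=A\ot V.
\end{equation}
Hence $V\mapsto V^{\X}$ is exact, and commutes with tensor products, directed unions and base change. If $V$
is finite-dimensional, then $V^{\X}$ is finitely generated projective over $B$, and each $K\ot_BV^{\X}$ has
the same even and odd dimensions as $V$. If $\G$ acts from the left on an affine super-scheme $\V$, we set
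$\X\times^{\G}\V=\Spec\cO(\V)^{\X}$. For left translation we have $\X\times^{\G}\G=\X$, whence
\begin{equation}\label{EUnion}
A=\bigcup_V V^{\X},
\end{equation}
where $V$ runs through the finite-dimensional $\G$-super-submodules of $H$.

Let $\X/\G_{\ev}=\X\times^{\G}(\G/\G_{\ev})$. By \eqref{ETw} and descent, $\X\to\X/\G_{\ev}$ is a
$\G_{\ev}$-torsor. By pull-back, the sections of $\X/\G_{\ev}\to\Y$ correspond to the \emph{reductions} of
$\X$, that is, to the $\G_{\ev}$-stable closed super-subschemes $\D\subset\X$ which are $\G_{\ev}$-torsors
over $\Y$. For a reduction $\D$ we have
\[
\X=\D\times^{\G_{\ev}}\G,\quad\text{or equivalently,}\quad A=\cO(\D)\,\square_{\overline{H}}H.
\]
In this case, the automorphisms of $\X$ are represented by the twist by $\D$ of $\G$, where $\G_{\ev}$ now
acts by conjugation. For this action $\G\to\G/\G_{\ev}$ is $\G_{\ev}$-equivariant. Its twist by $\D$ is the
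morphism
\begin{equation}\label{EOrb}
\underline{\op{Aut}}(\X)\to\X/\G_{\ev},\qquad a\mapsto a(\D),
\end{equation}
as one sees by trivializing $\D$.

\subsection{Purely even groups}

\begin{prop}\label{PEven}
If $\G$ is purely even, then $\E\mapsto\Y\times_{\Y_0}\E$ is an equivalence from the category of ordinary
$\G$-torsors over $\Y_0$ to that of super $\G$-torsors over $\Y$. This holds also for non-affine $\Y$.
\end{prop}

\begin{proof}
The assertion is local on $\Y$. Let $A/B$ be $H$-Galois. By \eqref{EUnion} and Lemma \ref{LNak} (2), the
$H$-comodule algebra $A_0$ is flat over $B_0$, and $A=B\ot_{B_0}A_0$. It is faithfully flat, since
$K\ot_{B_0}A_0=K\ot_BA\ne0$ for every residue field $K$. The canonical map for $A_0/B_0$ is the even
component of $\beta$, and so is bijective. Thus $A\mapsto A_0$ is a quasi-inverse.
\end{proof}

\subsection{The first main theorem refined}

For a $\G_{\ev}$-torsor $\E$ over $\Y_0$, the torsor $\ind(\E)$ is represented by
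\begin{equation}\label{EInd}
\big(B\ot_{B_0}\cO(\E)\big)\,\square_{\overline{H}}H.
\end{equation}
The following clearly implies Theorem \ref{TI}.

\begin{theorem}\label{THG}
Let $H$ be any Hopf super-algebra, and let $B$ be any super-algebra.
\begin{itemize}
\item[(1)] Every $H$-Galois extension of $B$ is isomorphic to \eqref{EInd} for some $\E$.
\item[(2)] For every isomorphism $u:\ind(\E)\to\ind(\E')$ there is an isomorphism $v:\E\to\E'$ such that $u$
and $\ind(v)$ coincide over $\Y_{\ev}$.
\end{itemize}
\end{theorem}

\begin{rem}\label{RMOT}
By Part 1, \cite[Proposition 3.11]{MOT} holds with no assumption on $H$. Suppose next that $\overline{H}$ is
smooth, and that $B_0\to\overline{B}$ has an algebra section. Then every $H$-Galois extension $A/B$ is
isomorphic to $(B\ot_{\overline{B}}\overline{A})\,\square_{\overline{H}}H$, by Theorem \ref{TII}, since the
two have the same image under $\res$. Thus \cite[Theorem 3.12]{MOT} requires neither that $H$ be finitely
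generated, nor that $(B_1)$ be nilpotent.
\end{rem}

\section{Proof of Theorem \ref{THG}}\label{SPI}

The proof has 4 steps. Steps 1 and 2 give Part 1, and Steps 3 and 4 give Part 2.

\subsection{Step 1}

Call a super-algebra map $T\to L$ an \emph{exterior extension of type $n$} if
$T'\ot_TL\simeq T'\ot\wedge(k^n)$ as $T'$-super-algebras, for some faithfully flat $T\to T'$. Then $L$ is
finitely generated projective of rank $2^n$ over $T$.

\begin{lemma}\label{LForm}
If $T\to L$ is an exterior extension, then $L\simeq T\ot_{T_0}\wedge_{T_0}(N)$ as $T$-super-algebras, where
$N$ is a finitely generated projective $T_0$-module, placed in odd degree.
\end{lemma}

\begin{proof}
Let $n$ be the type. Set $L'=L/I_TL$ and $Q=L'_1/(L'_1)^3$. Then $Q$ is a finitely presented
$\overline{T}$-module, whose formation commutes with purely even base change. For a residue field $K$ of
$T$, the super-algebra $K\ot_TL$ becomes an exterior algebra on $n$ generators over any residue field of
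$K\ot_TT'\ne 0$. Hence $\dim_K(K\ot_{\overline{T}}Q)=n$, and any $n$ odd elements of $K\ot_TL$ which lift a
basis of $K\ot_{\overline{T}}Q$ define an isomorphism $\wedge_K(K^n)\simeq K\ot_TL$.

By Lemma \ref{LNak} (1), for each prime $\mathfrak{p}$ of $\overline{T}$, the localization
$L'_{\mathfrak{p}}$ is therefore an exterior $\overline{T}_{\mathfrak{p}}$-algebra on $n$ generators. So
$Q_{\mathfrak{p}}$ is free, and $Q$ is projective. Lift $Q$ to a finitely generated projective $T_0$-module
$N$, and lift $N\to Q$ to $N\to L_1$. The induced map $T\ot_{T_0}\wedge_{T_0}(N)\to L$ is bijective over
every residue field, and hence is bijective.
\end{proof}

\begin{lemma}\label{LStep}
Let $J\subset J'$ be Hopf super-algebras, with $J'$ finitely generated over $J$. Then $W_J\to W_{J'}$ is
injective, its cokernel has finite dimension, say $n$, and $R_J\to R_{J'}$ is an exterior extension of type
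$n$.
\end{lemma}

\begin{proof}
The cokernel is spanned by the classes of finitely many generators, so $n<\infty$. Let $\Q=\Spec J$ and
$\Q'=\Spec J'$. Let $\F$ be the fiber over the origin of the $\Q'$-equivariant morphism
\[
f:\Q'/\Q'_{\ev}\to\Q/\Q_{\ev}.
\]
The inverse image of $\F$ in $\Q'$ is that of $\Q_{\ev}$, namely, the closed super-subgroup
$\mathsf{M}=\Spec(J'/J_1J')$. We have $\mathsf{M}_{\ev}=\Q'_{\ev}$, and $W_{\cO(\mathsf{M})}$ is the cokernel
above. By base change, $\mathsf{M}\to\F$ is an $\mathsf{M}_{\ev}$-torsor. Hence
$\cO(\F)=R_{\cO(\mathsf{M})}\simeq\wedge(k^n)$, by (H1). The composite $\Q'\to\Q\to\Q/\Q_{\ev}$ is faithfully
flat by (H1) and (H2). The base change of $f$ along it is isomorphic to the projection $\Q'\times\F\to\Q'$,
through $(g,z)\mapsto(g,g^{-1}z)$. This proves the last assertion.

If $J$ and $J'$ are finitely generated over $k$, it follows that $\dim R_{J'}=2^n\dim R_J$. This means
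$\dim W_{J'}=n+\dim W_J$, so that $W_J\to W_{J'}$ is injective. The injectivity in general follows, because
$W$ commutes with directed unions of Hopf super-algebras.
\end{proof}

\subsection{Step 2}

Fix a chain $(H(\lambda))_{\lambda\le\kappa}$ from $k$ to $H$. Write
\[
R(\lambda)=R_{H(\lambda)},\quad W(\lambda)=W_{H(\lambda)},\quad R=R_H,\quad W=W_H,
\]
and let $n_\lambda=\dim W(\lambda+1)/W(\lambda)$. At a limit ordinal, $R(\lambda)$ and $W(\lambda)$ are the
unions of their predecessors.

Let $\X=\Spec A$ be a $\G$-torsor over $\Y$, and set $C(\lambda)=R(\lambda)^{\X}$ and $C=R^{\X}$. Thus
$C(0)=B$ and $\X/\G_{\ev}=\Spec C$. By \eqref{ETw} and Lemma \ref{LStep}, $C(\lambda)\to C(\lambda+1)$ is an
exterior extension of type $n_\lambda$. By Lemma \ref{LForm} it has a super-algebra retraction, and
$C(\lambda+1)$ is generated over $C(\lambda)$ by odd elements.

Transfinite recursion now extends the identity map of $B$ to a super-algebra map $C\to B$. Hence $\X$ has a
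reduction $\D$. By Proposition \ref{PEven}, $\D=\Y\times_{\Y_0}\E$ for a $\G_{\ev}$-torsor $\E$ over $\Y_0$,
and so $\X\simeq\ind(\E)$. This proves Part 1.

We also see that $C$ is generated over $B$ by odd elements. So the section $\Y\to\X/\G_{\ev}$ that defines
$\D$ induces an isomorphism of the associated schemes. Since $(\ )_{\ev}$ preserves fiber products, we get
$\X_{\ev}=\D_{\ev}=\Y_{\ev}\times_{\Y_0}\E$. This gives the following, which is local on $\Y$.

\begin{corollary}\label{CEv}
For a $\G$-torsor $\X$ over any super-scheme $\Y$, the scheme $\X_{\ev}$ is a $\G_{\ev}$-torsor over
$\Y_{\ev}$. We have $\ind(\E)_{\ev}=\Y_{\ev}\times_{\Y_0}\E$, naturally in $\E$. If $\Y$ is purely even, then
$\X_{\ev}$ is a reduction of $\X$, so that $\ind$ and $\res$ are mutually quasi-inverse equivalences of
categories.
\end{corollary}

\subsection{Step 3}

We show that \eqref{EOrb} has a section. Let $S$ be an ordinary algebra, and let $\E$ be a $\G_{\ev}$-torsor
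over $S$. Let $\G_{\ev}$ act on $H$ by conjugation; this action preserves $R$ and every Hopf
super-subalgebra. From now on we set
\[
\cH(\lambda)=H(\lambda)^{\E},\qquad C(\lambda)=R(\lambda)^{\E},\qquad P(\lambda)=W(\lambda)^{\E},
\]
and omit $\lambda$ if $\lambda=\kappa$. Thus $\cH$ is a Hopf super-algebra over $S$, which includes $C$ as a
super-subalgebra. As in Step 2, $C(\lambda+1)$ is finitely generated projective of rank $2^{n_\lambda}$ over
$C(\lambda)$.

\begin{prop}\label{PRet}
There is an $S$-super-algebra map $r:\cH\to C$ such that $r|_C=\mathrm{id}$ and
$\varepsilon\circ r=\varepsilon$.
\end{prop}

The proof uses ordered products of odd one-parameter elements. Finite products of this kind are familiar from
the theory of Harish-Chandra pairs; see \cite{MS}.

\begin{proof}
Consider the map $H\to W$ which sends an element to the class of its odd component. It is
$\G_{\ev}$-equivariant, and its twist $\pi:\cH\to P$ satisfies
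\begin{equation}\label{EDer}
\pi(hh')=\varepsilon(h)\pi(h')+\pi(h)\varepsilon(h').
\end{equation}
By Section \ref{SSHopf} and the exactness of twisting, $\pi$ maps both $\cH(\lambda)$ and the odd component
of $C(\lambda)$ onto $P(\lambda)$.

The $S$-module $P(\lambda+1)/P(\lambda)$ is projective of rank $n_\lambda$. Choose a complement $Q_\lambda$
of $P(\lambda)$ in $P(\lambda+1)$, so that $P(\lambda)=\bigoplus_{\mu<\lambda}Q_\mu$ for all $\lambda$. For
each $\lambda<\kappa$ choose finitely many $q_{\lambda i}\in Q_\lambda$ and $S$-linear forms $x_{\lambda i}$
on $Q_\lambda$ such that $\sum_ix_{\lambda i}(q)q_{\lambda i}=q$ for all $q\in Q_\lambda$. Extend
$x_{\lambda i}$ to $P$ by zero on the other summands. Let $\Lambda(\lambda)=\wedge_S(P(\lambda))$ and
$\Lambda=\wedge_S(P)$. By \eqref{EDer} and $q_{\lambda i}^2=0$, the maps
\[
e_{\lambda i}:\cH\to\Lambda,\qquad e_{\lambda i}(h)=\varepsilon(h)+x_{\lambda i}(\pi(h))\,q_{\lambda i}
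\]
are $S$-super-algebra maps. We form their convolution product
\[
g=\prod_{(\lambda,i)}e_{\lambda i}:\cH\to\Lambda
\]
in the lexicographic order. To see that this makes sense, let $J\subset H$ be a finitely generated Hopf
super-subalgebra. Then $\pi(J^{\E})$ is a finitely generated $S$-module, being the image of $(W_J)^{\E}$, and
so lies in the sum of finitely many $Q_\lambda$. Thus all but finitely many factors restrict to $\varepsilon$
on the Hopf super-subalgebra $J^{\E}$. The resulting finite products are compatible as $J$ grows, and define
an $S$-super-algebra map $g$ on $\cH=\bigcup_JJ^{\E}$.

Expanding the product, we find
\begin{equation}\label{ELin}
g(h)\equiv\varepsilon(h)+\pi(h)\pmod{\wedge_S^{\ge2}(P)}.
\end{equation}
Moreover, $g(\cH(\lambda))\subset\Lambda(\lambda)$. Indeed, $e_{\mu i}$ restricts to $\varepsilon$ on
$\cH(\lambda)$ if $\mu\ge\lambda$, and has values in $\Lambda(\lambda)$ if $\mu<\lambda$.

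We claim that $g:C(\lambda)\to\Lambda(\lambda)$ is bijective for all $\lambda$. This is clear for
$\lambda=0$, and passes to limit ordinals. Assume it for $\lambda$, and identify $C(\lambda)$ with
$\Lambda(\lambda)$ through $g$. Then
\[
g:C(\lambda+1)\to\Lambda(\lambda+1)=\Lambda(\lambda)\ot_S\wedge_S(Q_\lambda)
\]
is a map between finitely generated projective $\Lambda(\lambda)$-super-modules of rank $2^{n_\lambda}$.
Reduce it modulo the nil super-ideal generated by $P(\lambda)$. The image is then an $S$-subalgebra of
$\wedge_S(Q_\lambda)$. By \eqref{ELin} it contains, for each $q\in Q_\lambda$, an element congruent to $q$
modulo $\wedge_S^{\ge2}(Q_\lambda)$. Since $\wedge_S^{\ge1}(Q_\lambda)$ is nilpotent, the image is all of
$\wedge_S(Q_\lambda)$. Lemma \ref{LNak} (1) proves the claim.

Now $r=(g|_C)^{-1}\circ g$ is a retraction onto $C$, and it preserves $\varepsilon$ by \eqref{ELin}.
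\end{proof}

\subsection{Step 4}

Let $\X=\ind(\E)$ and $\X'=\ind(\E')$, with their reductions $\D=\Y\times_{\Y_0}\E$ and
$\D'=\Y\times_{\Y_0}\E'$, and let $u:\X\to\X'$ be an isomorphism. Apply Step 3 to $S=B_0$ and $\E$. By Section
\ref{SSTw}, the automorphisms of $\X$ are the $S$-super-algebra maps $\cH\to B$, the reductions of $\X$ are
the $S$-super-algebra maps $C\to B$, and \eqref{EOrb} is given by restriction to $C$.

Let $s:C\to B$ correspond to the reduction $u^{-1}(\D')$, and let $a$ be the automorphism $s\circ r$ of $\X$.
Since $r|_C=\mathrm{id}$, we have $a(\D)=u^{-1}(\D')$. Thus $u\circ a$ restricts to an isomorphism
$\D\to\D'$. By Proposition \ref{PEven} this comes from an isomorphism $v:\E\to\E'$, and then
$u\circ a=\ind(v)$. Since $C$ is generated over $S$ by odd elements, $s\equiv\varepsilon$ modulo $I_B$. Hence
$s\circ r\equiv\varepsilon$ modulo $I_B$, which means that $a$ is the identity over $\Y_{\ev}$. This proves
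Part 2. \qed

\section{Proof of Theorem \ref{TII}}\label{SPII}

By Theorem \ref{TI} and Corollary \ref{CEv}, it remains to compare ordinary torsors over $B_0$ and over
$\overline{B}$. In Steps 1 and 2 everything is purely even. We fix an affine group $\Gamma$, an algebra $S$
and a nil ideal $\fa\subset S$, and set $S'=S/\fa$.

We will use the fact that
\begin{equation}\label{ESm}
\V(S)\to\V(S')\ \text{ is surjective}
\end{equation}
if $\V$ is an algebraic space which is smooth, and so locally of finite presentation, over $S$. Indeed, an
$S'$-point comes from an $S/\fa'$-point for a finitely generated ideal $\fa'\subset\fa$, and $\fa'$ is
nilpotent.

A chain $(H(\lambda))$ of Hopf subalgebras ending with $\cO(\Gamma)$ gives quotients
$\Gamma_\lambda=\Spec H(\lambda)$ of $\Gamma$. Let $\K_\lambda$ be the kernel of
$\Gamma_{\lambda+1}\to\Gamma_\lambda$. By the definition of chains, $\Gamma_{\lambda+1}$ is a closed subgroup
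of $\Gamma_\lambda\times\Delta_\lambda$, where $\Delta_\lambda$ is an algebraic quotient of
$\Gamma_{\lambda+1}$. Hence $\K_\lambda$ is a closed normal subgroup of $\Delta_\lambda$, and so is algebraic.
Moreover,
\begin{equation}\label{EFib}
\Gamma_{\lambda+1}=\Gamma_\lambda\times_{\Delta_\lambda/\K_\lambda}\Delta_\lambda,
\end{equation}
since both sides are extensions of $\Gamma_\lambda$ by $\K_\lambda$.

\subsection{Step 1}

\begin{prop}\label{PLift}
Let $\Q$ be a quotient group of $\Gamma$. Let $\F$ be a $\Q$-torsor over $S$, let $\E'$ be a $\Gamma$-torsor
over $S'$, and let $\E'\to\F_{S'}$ be an equivariant $S'$-morphism. Then this morphism is the reduction modulo
$\fa$ of an equivariant $S$-morphism $\E\to\F$, where $\E$ is a $\Gamma$-torsor over $S$.
\end{prop}

When $S$ is the algebra of dual numbers and $\E'$ is trivial, this amounts to the surjectivity of restriction
on symmetric Hochschild cohomology which is proved in \cite{EMS} by other means.

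\begin{proof}
Suppose first that $\Gamma$ is algebraic, and write $\Q=\Gamma/\mathsf{N}$. Embed $\Gamma$ into some $\GL_n$,
and then diagonally into $\GL_n\times\Q$. The $\GL_n$-torsor induced from $\E'$ lifts to a $\GL_n$-torsor $\U$
over $S$, since projective modules lift. The fppf quotient $\V=(\U\times_S\F)/\Gamma$ is an algebraic space, by
Artin's theorem \cite[Tag 04S6]{St}. Locally on $S$ in the fppf topology, it is a base change of
$(\GL_n\times\Q)/\Gamma\simeq\GL_n/\mathsf{N}$, which is smooth because $\GL_n$ is. So $\V$ is smooth over
$S$. The equivariant morphism $\E'\to(\U\times_S\F)_{S'}$ defines an $S'$-point of $\V$, which lifts to an
$S$-point by \eqref{ESm}. The inverse image of that point in $\U\times_S\F$ is the desired $\E$.

In general, choose a chain from $\cO(\Q)$ to $\cO(\Gamma)$, and let $\E'_\lambda$ be the
$\Gamma_\lambda$-torsor induced from $\E'$. We construct recursively an inverse system of
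$\Gamma_\lambda$-torsors $\E_\lambda$ over $S$ which lifts $(\E'_\lambda)$, starting with $\E_0=\F$. At a
limit ordinal take the inverse limit. It is a torsor, since faithful flatness of algebras and the bijectivity
of $\beta$ are preserved by directed colimits.

Given $\E_\lambda$, let $\F_\lambda$ be the $\Delta_\lambda/\K_\lambda$-torsor induced from it. By the
algebraic case, the $\Delta_\lambda$-torsor induced from $\E'$ lifts to a $\Delta_\lambda$-torsor
$\D_\lambda$ over $S$, compatibly with an equivariant morphism $\D_\lambda\to\F_\lambda$. By \eqref{EFib},
$\E_{\lambda+1}=\E_\lambda\times_{\F_\lambda}\D_\lambda$ is a $\Gamma_{\lambda+1}$-torsor. The natural morphism
$\E'_{\lambda+1}\to(\E_{\lambda+1})_{S'}$ is equivariant, and hence is an isomorphism. Finally, take
$\E=\E_\kappa$.
\end{proof}

\subsection{Step 2}

In positive characteristic, the $\K_\lambda$ need not be smooth even if $\Gamma$ is. An example is the limit
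of the additive group along its Frobenius endomorphism. So \eqref{ESm} does not suffice to prove the following.

\begin{prop}\label{PIso}
Assume that $\Gamma$ is geometrically reduced. If $\op{char}k=p>0$, assume also that $\fa$ is bounded, that
is, there is an $m$ such that $x^m=0$ for all $x\in\fa$. Then for $\Gamma$-torsors $\E$ and $\F$ over $S$,
every isomorphism $\E_{S'}\to\F_{S'}$ lifts to an isomorphism $\E\to\F$.
\end{prop}

\begin{proof}
In characteristic $p$, the ideals $\{x\in\fa\mid x^{p^i}=0\}$ form a finite filtration of $\fa$. By induction
we may assume that $x^p=0$ for all $x\in\fa$.

Choose a chain from $H(0)$ to $\cO(\Gamma)$. Here $H(0)=k$ in characteristic zero, while $H(0)$ is the
$k$-span of all $p$-th powers in characteristic $p$. By descent, the isomorphisms between the
$\Gamma_\lambda$-torsors induced from $\E$ and $\F$ are represented by an $S$-algebra $A(\lambda)$. After a
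faithfully flat extension $S\to\widetilde{S}$ which trivializes $\E$ and $\F$, the system $(A(\lambda))$
becomes $(\widetilde{S}\ot H(\lambda))$. So it is an increasing family of subalgebras of $A=A(\kappa)$, which
is continuous at limit ordinals. We are given an $S$-algebra map $u':A\to S'$, and we construct recursively
compatible $S$-algebra maps $u_\lambda:A(\lambda)\to S$ which lift the restrictions of $u'$. Limit ordinals
require no argument.

Given $u_\lambda$, set
\[
L=S\ot_{A(\lambda)}A(\lambda+1),
\]
and let $w:L\to S'$ be induced by $u'$. To find $u_{\lambda+1}$ is to lift $w$ to an $S$-algebra map $L\to S$.
Over $\widetilde{S}$, the scheme $\Spec L$ is a fiber of $\Gamma_{\lambda+1}\to\Gamma_\lambda$, and hence is a
$\K_\lambda$-torsor.

In characteristic zero we have $A(0)=S$, and $\K_\lambda$ is a smooth algebraic group. So $L$ is smooth and
finitely presented over $S$, and \eqref{ESm} concludes the proof.

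Suppose $\op{char}k=p$. The $p$-th power map of $S$ factors through a ring map $\varphi:S'\to S$. The relative
Frobenius map
\[
S\ot_{\mathrm{Frob},S}A\to A,\qquad c\ot a\mapsto ca^p
\]
is injective, with image $A(0)$. Indeed, this may be checked over $\widetilde{S}$, where it holds because
$\cO(\Gamma)$ is geometrically reduced. Hence there is a unique $S$-algebra map $u_0:A(0)\to S$ such that
\begin{equation}\label{EU0}
u_0(a^p)=\varphi(u'(a)),\qquad a\in A.
\end{equation}
It lifts the restriction of $u'$, and we start the recursion with it.

Let $u_\lambda$ be given. Every element of $L$ is the image of an element of $A(\lambda+1)$, so \eqref{EU0}
gives $y^p=\varphi(w(y))$ for all $y\in L$. In particular,
\begin{equation}\label{EKill}
y^p=0\quad\text{for all } y\in\fm:=\op{Ker}w.
\end{equation}
The algebraic group $\K_\lambda$ is a subquotient of the Frobenius kernel of $\Gamma$. It thus has height at
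most one, whence $\cO(\K_\lambda)\simeq k[t_1,\dots,t_n]/(t_1^p,\dots,t_n^p)$ for some $n$; see
\cite[Section 11.4]{W}. Therefore $L$ is finitely generated projective of rank $p^n$ over $S$.

Let $\fm'=\fm/\fa L$ be the kernel of the augmentation $L/\fa L\to S'$. A torsor with a point is trivial. So,
after base change to $\widetilde{S}/\fa\widetilde{S}$, the augmented algebra $L/\fa L$ becomes the base change
of $\cO(\K_\lambda)$ with its co-unit. Hence $\fm'$ is nilpotent, and $\fm'/\fm'^2$ is finitely generated
projective of rank $n$ over $S'$. Lift it to a finitely generated projective $S$-module $N$, and lift
$N\to\fm'/\fm'^2$ to an $S$-linear map $N\to\fm$. By \eqref{EKill} we obtain an $S$-algebra map
\[
\op{Sym}_S(N)/(y^p\mid y\in N)\to L.
\]
Both sides are projective of rank $p^n$, and the map is surjective modulo $\fa$. It is bijective by Lemma
\ref{LNak} (1). The $S$-algebra map $L\to S$ which kills $N$ then lifts $w$.
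\end{proof}

\subsection{Step 3}

We now prove Theorem \ref{TII}. Take $\Gamma=\G_{\ev}$, $S=B_0$ and $\fa=B_1^2$.

By Proposition \ref{PLift} with $\Q$ trivial, every $\Gamma$-torsor over $\overline{B}$ lifts to a torsor $\E$
over $B_0$. By Corollary \ref{CEv} it is then $\ind(\E)_{\ev}$. This proves Part 1.

As for Part 2, (a)$\Rightarrow$(b) follows from Theorem \ref{THG} (1), Corollary \ref{CEv} and Proposition
\ref{PIso}; the last applies by \eqref{EFrob}. Part 1 gives (b)$\Rightarrow$(c), and (c)$\Rightarrow$(d) is
trivial.

To prove (d)$\Rightarrow$(a), let $B=\wedge(k^2)$, so that $B_0=k[\delta]$ with $\delta^2=0$, and
$\overline{B}=k$. Suppose that $\G$ is not smooth. Then $\Gamma$ is not geometrically reduced, and so has a
non-smooth algebraic quotient $\Q$. Embed $\Q$ into some $\GL_n$. Since $\dim\Lie(\Q)>\dim\Q$, the tangent map
of $\GL_n\to\GL_n/\Q$ at the identity is not surjective. Choose a tangent vector
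$\tau\in(\GL_n/\Q)(k[\delta])$ at the origin which lies outside its image, and let $\F$ be the pull-back of
$\GL_n\to\GL_n/\Q$ along $\tau$. This $\Q$-torsor is trivial modulo $\delta$. A section of $\F$ would be an
element $g\in\GL_n(k[\delta])$ over $\tau$, with reduction $g_0\in\Q(k)$. Then $gg_0^{-1}$ would be a tangent
vector at the identity which maps to $\tau$. So $\F$ is non-trivial.

By Proposition \ref{PLift}, $\F$ is induced from a $\Gamma$-torsor $\E$ which is trivial modulo $\delta$.
Clearly, $\E$ is non-trivial. By Theorem \ref{TI}, $\ind(\E)$ is non-trivial, while $\ind(\E)_{\ev}$ is
trivial. Thus (d) fails. \qed

\begin{rem}\label{REMS}
Let $H$ be smooth, and let $A$ be an $H$-comodule algebra with a costable nil ideal $I$, which is bounded if
$\op{char}k>0$. It is asked in \cite[Remark 1.5]{EMS} whether every comodule algebra map $H\to A/I$ lifts to
$A$. In the purely even case, Proposition \ref{PIso} says that it does if $A$ is an $H$-Galois extension. In
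general it does not, in any characteristic. Let $H=k[t_1,t_2,\dots]$ with all $t_i$ primitive. Let
$S=k[\delta_1,\delta_2,\dots]/(\delta_1^2,\delta_2^2,\dots)$ and $A=S[x_1,x_2,\dots]$, with the $S$-linear
co-action
\[
x_i\mapsto x_i\ot1+1\ot t_i+\delta_i\ot t_{i+1}.
\]
The ideal $I=(\delta_1,\delta_2,\dots)$ satisfies the assumptions, and $A/I=H$. A lift of the identity map
would send $t_1$ to some $f\in A$ with co-action $f\ot1+1\ot t_1$. Put all $x_i=0$ in this equation, and take
the part linear in the $t_i$. We get a finite expression $t_1=\sum_{i\le m}c_i(t_i+\delta_it_{i+1})$ with
$c_i\in S$. It forces $\delta_1\cdots\delta_m=0$, which is false.
\end{rem}

\section{Proof of Theorem \ref{TIII}}\label{SPIII}

\subsection{Step 1}

We prove Part 1 by patching.

\begin{lemma}\label{LPatch}
Let $\Y'$ and $\Y''$ be closed super-subschemes of a super-scheme $\Y$, whose defining super-ideals have zero
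intersection. Then the category of $\G$-torsors over $\Y$ is equivalent to that of triples which consist of a
$\G$-torsor over $\Y'$, one over $\Y''$, and an isomorphism between their restrictions to $\Y'\cap\Y''$.
\end{lemma}

\begin{proof}
We may assume that $\Y=\Spec B$. Then $B=B'\times_{B'''}B''$, where $B'$, $B''$ and $B'''$ represent $\Y'$,
$\Y''$ and $\Y'\cap\Y''$. Every flat $B$-super-module is the fiber product of its three base changes. Hence
restriction is fully faithful.

Given a triple, with Galois extensions $A'$, $A''$ and $A'''$, let $A=A'\times_{A'''}A''$. By Milnor patching
\cite[\S2]{Mil}, which does not require commutativity, the fiber product of compatible finitely generated
projective modules is finitely generated projective over $B$, and has the given modules as its base changes.
Apply this to the twists of each $V$ in \eqref{EUnion}, and take the union. We find that $A$ is flat over $B$,
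with base changes $A'$ and $A''$. It is faithfully flat, since $\Y'$ and $\Y''$ cover $\Y$. Its map $\beta$ is
a map between flat $B$-super-modules whose three base changes are bijective, and hence is bijective.
\end{proof}

Assume that $\Sigma=\Sigma(\Y)$ is affine, and let $\mathcal{J}\subset\cO_{\Y_0}$ be its ideal. On the
Noetherian scheme $\Y_0$, the sheaf $\cO_{\Y}$ is coherent, and the super-ideal $\mathcal{I}$ of $\Y_{\ev}$ is
a coherent subsheaf with support $\Sigma$. By the Artin--Rees lemma,
$\mathcal{J}^m\cO_{\Y}\cap\mathcal{I}=0$ for large $m$. Let $\Z\subset\Y$ be defined by
$\mathcal{J}^m\cO_{\Y}$. Then $\Z_0$ is a Noetherian scheme with reduced subscheme $\Sigma$. So $\Z_0$ is
affine, and hence so is $\Z$.

Apply Lemma \ref{LPatch} to $\Z,\Y_{\ev}\subset\Y$, and use the last assertion of Corollary \ref{CEv}. A
$\G$-torsor over $\Y$ is then the same as a triple $(\X,\F,\alpha)$, where $\X$ is a $\G$-torsor over $\Z$,
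$\F$ is a $\G_{\ev}$-torsor over $\Y_{\ev}$, and $\alpha:\X_{\ev}\simeq\F|_{\Z_{\ev}}$. Likewise, a
$\G_{\ev}$-torsor over $\Y_0$ is a triple $(\E,\F,\alpha)$, where $\E$ is a $\G_{\ev}$-torsor over $\Z_0$. In
these terms,
\[
\ind(\E,\F,\alpha)=(\ind(\E),\F,\alpha),\qquad\res(\X,\F,\alpha)=\F.
\]
We now use the results for the affine super-scheme $\Z$. Theorem \ref{THG} (1) shows that $\ind$ is
surjective. Theorem \ref{THG} (2) shows that it is injective, since it allows one to change an isomorphism
over $\Z$ into an induced one without changing it over $\Z_{\ev}$. Theorem \ref{TII} (1) shows that $\res$ is
surjective. If $\G$ is smooth, then $\res$ is injective by condition (b) of that theorem. This proves Part 1.

\subsection{Step 2}

We need a variant of Serre's criterion for affinity.

\begin{lemma}\label{LSerre}
Let $\T$ be a Noetherian scheme with the resolution property, and let $\cF$ be a coherent sheaf such that
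$\rH^1(\T,\cE\ot\cF)=0$ for all vector bundles $\cE$. Then the support of $\cF$ is affine.
\end{lemma}

\begin{proof}
We first claim that for every coherent $\cM$ and every $c\in\rH^i(\cM)$ with $i\ge1$, there is a vector bundle
$\cV$ which includes $\cO_{\T}$ as a sub-bundle, such that $c$ maps to zero in $\rH^i(\cV\ot\cM)$. If $i=1$,
then $c$ is the class of an extension $0\to\cM\to\cN\to\cO_{\T}\to0$. Choose a vector bundle $\cV^{\vee}$ which
maps onto $\cN$. The extension splits after pull-back along $\cV^{\vee}\twoheadrightarrow\cO_{\T}$, as
required. Let $i>1$. One can embed $\cM$ into a flasque quasi-coherent sheaf, and cohomology commutes with
directed unions \cite[III, 3.6 and 2.9]{Ha}. So $c$ vanishes in some coherent $\cM'\supset\cM$, and comes from
$\rH^{i-1}(\cM'/\cM)$. The claim follows by induction, since the connecting maps are natural.

By the claim, every class in $\rH^i(\cE\ot\cF)$ comes from $\rH^{i-1}((\cV/\cO_{\T})\ot\cE\ot\cF)$ for some
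$\cV$. Induction on $i$ gives
\begin{equation}\label{EVan}
\rH^i(\cE\ot\cF)=0\quad\text{for all } i\ge1\text{ and all vector bundles }\cE.
\end{equation}

Suppose that the support $\Sigma$ of $\cF$ is not affine. The cohomology of coherent sheaves on $\T$ vanishes
above some fixed degree. Let $d$ be the largest integer such that $\rH^d(\cN)\ne0$ for some coherent $\cN$
supported in $\Sigma$. By Serre's criterion \cite[III, 3.7]{Ha}, $d\ge1$. The functor $\rH^d$ is right exact on
the coherent sheaves supported in $\Sigma$. By \eqref{EVan} and the resolution property, it vanishes on every
coherent quotient of $\cM\ot\cF$, for every coherent $\cM$.

Choose $\cN$ as above. By the ascending chain condition we may assume that $\rH^d$ vanishes on all its proper
quotients. Let $x$ be an associated point of $\cN$. As $x\in\Sigma$, there is a non-zero map
$\cF_x\twoheadrightarrow k(x)\hookrightarrow\cN_x$. Hence the evaluation map
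$\mathcal{H}om(\cF,\cN)\ot\cF\to\cN$ has a non-zero image $\cN'$. Then $\rH^d(\cN')=0=\rH^d(\cN/\cN')$, which
contradicts $\rH^d(\cN)\ne0$.
\end{proof}

\subsection{Step 3}

We prove Part 2. By the theorem of Totaro and Gross \cite{To,Gr}, a Noetherian scheme has the resolution
property if and only if, for some $n$, it carries a $\GL_n$-torsor whose total space is quasi-affine. Let $\U$
be such a torsor over $\Y_{\ev}$. Since $\res$ is surjective for $\G_n$, we have $\U\simeq\X_{\ev}$ for a
$\G_n$-torsor $\X$ over $\Y$. By Proposition \ref{PEven}, the $\GL_n$-torsor induced from $\X$ descends to a
torsor $\U'$ over $\Y_0$. Then $\U$ is a closed subscheme of $\U'$ defined by a nilpotent ideal. Ampleness is
insensitive to such thickenings \cite[4.5.13]{EGA}, and applying this to the structure sheaf we see that $\U'$
is quasi-affine. Thus $\Y_0$ has the resolution property.

Let $\cF$ be the odd component of $\cO_{\Y}$, viewed as a coherent sheaf on $\Y_0$. By Lemma \ref{LSerre}, it
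suffices to show that every $\xi\in\rH^1(\Y_0,\cE\ot\cF)$ is zero, where $\cE$ is a vector bundle. After adding
a direct summand we may assume that $\cE$ has constant rank $n$. On a suitable open covering, the transition
matrices $g_{ij}$ of $\cE$ and a cocycle $v_{ij}$ for $\xi$ form a cocycle $(g_{ij},v_{ij})$ with values in
$\G_n(\cO_{\Y})$. It defines a $\G_n$-torsor over $\Y$, whose image under $\res$ does not depend on $\xi$.
Since $\res$ is injective, $(g_{ij},v_{ij})$ is cohomologous to $(g_{ij},0)$. This means that some automorphism
of $\cE$ carries $\xi$ to $0$. Hence $\xi=0$. \qed

\subsection{Complements}

\begin{rem}\label{RDouble}
Let $\Y$ be glued from two copies of $\mathbb{A}^{2|1}$ along the complement $\U$ of the origin. The
isomorphisms between two torsors over $\mathbb{A}^{2|1}$ are represented by an affine super-scheme, and
$\cO(\U)=\cO(\mathbb{A}^{2|1})$. So every isomorphism over $\U$ extends uniquely. Hence the torsors over $\Y$
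are the same as those over $\mathbb{A}^{2|1}$, and likewise for $\Y_{\ev}$. Thus $\res$ is bijective for all
smooth $\G$, although $\Sigma(\Y)=\Y_{\ev}$ is not affine.
\end{rem}

Finally we fix $\G$ and let $\Y$ vary over all super-schemes. An example in which $\res$ is bijective without
being an equivalence of categories is given in \cite[Remark 3.15]{MOT}. The following shows that this is the
usual behavior.

\begin{prop}\label{PAll}
For an affine super-group $\G$, the following are equivalent:
\begin{itemize}
\item[(a)] $\res$ is bijective for every super-scheme $\Y$;
\item[(b)] $\X\mapsto\X_{\ev}$ is an equivalence of categories for every super-scheme $\Y$;
\item[(c)] $\G$ is smooth and $\Lie(\G)=0$.
\end{itemize}
\end{prop}

\begin{proof}
Assume (c). By (H1), $\G$ is purely even. Since (b) is local on $\Y$, Propositions \ref{PEven}, \ref{PLift} and
\ref{PIso} reduce it to the uniqueness of the lifts in Proposition \ref{PIso} for $\Gamma=\G$. The recursion in
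that proof, applied to trivial torsors over the dual numbers, lifts every element of $\Lie(\K_\lambda)$ to
$\Lie(\G)=0$. So every $\K_\lambda$ is \'etale, and $u_{\lambda+1}$ is determined by $u_\lambda$. The map $u_0$
is determined as well, because in characteristic $p$ every lift of $u'$ satisfies \eqref{EU0}. This proves (b),
which clearly implies (a).

Assume (a). By Theorem \ref{TII}, $\G$ is smooth. Suppose that $\omega=H^+/(H^+)^2$ is non-zero, where
$H=\cO(\G)$. Let $i=1$ if $\omega_1\ne0$, and $i=0$ otherwise. Let $\T$ be $\mathbb{P}^1$ with the structure
sheaf $\cO\oplus\cM$, where $\cM=\cO(-2)$ is a square-zero ideal of parity $i$. Then
\[
\G(\cO_{\T})=\G(\cO)\ltimes\op{Hom}_k(\omega_i,\cM)
\]
as sheaves of groups. The group $\rH^1(\mathbb{P}^1,\op{Hom}_k(\omega_i,\cM))$ has
$\rH^1(\mathbb{P}^1,\cM)\ne0$ as a direct summand. Since the product above is semi-direct, a non-zero class
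defines a non-trivial $\G$-torsor over $\T$, which is trivial over $\mathbb{P}^1$. If $i=1$, this contradicts
(a) for $\Y=\T$. If $i=0$, then $\G$ is purely even, and $\T=\Y_0$ for
$\Y=(\mathbb{P}^1,\wedge(\cO\oplus\cO(-2)))$. By Proposition \ref{PEven}, this again contradicts (a).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} A.~Bouthier and K.~\v{C}esnavi\v{c}ius,
\emph{Torsors on loop groups and the Hitchin fibration},
Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{55} (2022), 791--864.

\bibitem{EM} K.~Egami and A.~Masuoka,
\emph{Triviality of equivariant formal superschemes}, arXiv:2612.00617.

\bibitem{EMS} K.~Egami, A.~Masuoka and K.~Suzuki,
\emph{Smoothness of commutative Hopf algebras}, arXiv:2412.19038.

\bibitem{Gr} P.~Gross,
\emph{Tensor generators on schemes and stacks}, Algebr. Geom. \textbf{4} (2017), 501--522.

\bibitem{EGA} A.~Grothendieck,
\emph{\'El\'ements de g\'eom\'etrie alg\'ebrique II}, Publ. Math. IH\'ES \textbf{8} (1961).

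\bibitem{Ha} R.~Hartshorne,
\emph{Algebraic Geometry}, Graduate Texts in Math. 52, Springer, 1977.

\bibitem{M} A.~Masuoka,
\emph{The fundamental correspondences in super affine groups and super formal groups},
J. Pure Appl. Algebra \textbf{202} (2005), 284--312.

\bibitem{M2} A.~Masuoka,
\emph{Principal bundles in supersymmetry}, arXiv:2610.25811.

\bibitem{MOT} A.~Masuoka, T.~Oe and Y.~Takahashi,
\emph{Torsors in super-symmetry}, arXiv:2101.03461.

\bibitem{MS} A.~Masuoka and T.~Shibata,
\emph{On functor points of affine supergroups}, J. Algebra \textbf{503} (2018), 534--572.

\bibitem{Mil} J.~Milnor,
\emph{Introduction to Algebraic $K$-Theory}, Ann. of Math. Studies 72, Princeton Univ. Press, 1971.

\bibitem{St} The Stacks Project Authors,
\emph{The Stacks Project}, \texttt{https://stacks.math.columbia.edu}.

\bibitem{To} B.~Totaro,
\emph{The resolution property for schemes and stacks}, J. Reine Angew. Math. \textbf{577} (2004), 1--22.

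\bibitem{W} W.~C.~Waterhouse,
\emph{Introduction to Affine Group Schemes}, Graduate Texts in Math. 66, Springer, 1979.

\bibitem{Zub} A.~N.~Zubkov,
\emph{Affine quotients of supergroups}, Transform. Groups \textbf{14} (2009), 713--745.

\end{thebibliography}

\end{document}
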